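# Diffusion-Network Alignment: Optimal Matching Probabilities and Sharp Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In diffusion-network alignment, a cascade observed on one network must be matched to the vertices of a second, correlated network. Wang and Ying gave an algorithm that makes no false matches, with lower bounds on its success probability for the first $n^{1-\epsilon}$ vertices of the cascade. We determine the optimal success probability in closed form and attain it in time $n^{2+o(1)}$. We locate, up to a bounded number of levels, the depth at which matching becomes impossible. We also prove that below Otter's threshold no estimator can locate even the source, whatever its running time. This threshold is believed to be only computational for two fully observed graphs, but it is information-theoretic for a cascade.

## I. Introduction

***Network alignment.*** Given two correlated graphs, network alignment asks for the hidden correspondence between their vertices. For correlated Erdős–Rényi graphs of constant average degree, a positive fraction of it can be recovered exactly when the intersection graph is supercritical [3], [4]. Known efficient algorithms also need the squared edge correlation to exceed Otter's constant $\alpha\approx0.338$ [6], [7]. There is evidence that this gap is computational [8].

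***Diffusion-network alignment.*** Wang and Ying [1] replaced the first graph by the tree that an independent cascade traces on it. The parameters are the average degree $\lambda$, the correlation $s$ and the activation probability $q$. For $qs^2>\alpha$ and large $\lambda$, their algorithm makes no false match with high probability. It matches a vertex of depth at most $(1-\epsilon)\log n/\log(\lambda q)$ with probability bounded away from zero. They asked for the optimal vertex-wise probabilities and for the information-theoretic limits.

***Our results.*** We answer both questions when $s<1$, $qs^2\ne\alpha$ and $\lambda$ is large in terms of $s$ and $q$.

- *Optimal probabilities.* An efficient algorithm without false matches succeeds at depth $d$ with an explicit probability $p_d^*$. No estimator without false matches does better.
- *A sharp depth threshold.* The algorithm works up to depth $\frac{\log n}{\log(\lambda q)}-\frac{\log\log n}{\log(\lambda sq)}-\omega(1)$. At $\omega(1)$ levels beyond this threshold, every estimator fails.
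- *A sharp correlation threshold.* If $qs^2<\alpha$, every estimator fails, however large $\lambda$ is.

***Comparison to earlier guarantees.*** The value $p_d^*$ strictly exceeds every bound in [1]. The part of the cascade that is covered grows from $n^{1-\epsilon}$ vertices to $n/\mathrm{polylog}(n)$. We know of no earlier impossibility result for this model. Appendix A credits the methods on which we build.

## II. Model

***Graphs and diffusion tree.*** Fix $\lambda>0$ and $s,q\in(0,1]$. Sample a base graph from $\mathrm{ER}(n,\lambda/(ns))$, and subsample its edges twice, independently, with probability $s$ to get $G_1$ and $H$. The *live-edge graph* $G$ keeps each edge of $G_1$ with probability $q$.

The diffusion tree $T$ is the breadth-first search tree of $G$ from vertex $1$ [1, Lemma 1]. Vertices are processed in order of discovery. Processing $u$ *queries* the pairs joining $u$ to undiscovered vertices, and the neighbors found become its children, in increasing order of label. We observe $T$ and $\tilde H=\pi^*(H)$, where $\pi^*$ is an independent uniform permutation.

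***Performance criteria.*** An estimator assigns to each $u\in T$ a value $\hat\pi(u)\in[n]\cup\{\perp\}$, where $\perp$ means "no match". It is *globally correct* if, with probability $1-o(1)$, $\hat\pi(u)\in\{\pi^*(u),\perp\}$ for all $u$. Let $V_d$ be the set of vertices at depth $d$ of $T$, and let $V_{\le d}=\bigcup_{j\le d}V_j$. The success rate at depth $d$ is
$$\mathrm{succ}_d=\frac{\mathsf E\,|\{u\in V_d:\hat\pi(u)=\pi^*(u)\}|}{\mathsf E|V_d|}.$$
This is the average of $\mathsf P(\hat\pi(v)=\pi^*(v)\mid v\in V_d)$ over the possible labels $v$.

***Notation.*** Put $a=\lambda q$ and $\mu=\lambda sq$. As in [1], we assume $\mu>1$ throughout. Let $\theta\in(0,1)$ solve $1-\theta=e^{-\mu\theta}$, and define
$$d_0=\frac{\log n}{\log a},\qquad d_*=d_0-\frac{\log\log n}{\log\mu}.$$
The depth $d$ may depend on $n$.

## III. Preliminary: Tree Correlation Tests

Consider a branching tree with three kinds of edges: shared, first-only and second-only. Each vertex has independent Poisson numbers of children of these kinds, with means $\mu$, $a-\mu$ and $\lambda-\mu$. Let $t$ be the root's component in the shared and first-only edges. Let $\tilde t$ be its component in the shared and second-only edges.

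Write $\mathbb P_b$ for the law of the unlabeled pair $(t,\tilde t)$ truncated at depth $b$. Write $\mathbb Q_b$ for the product of its marginals, which are Poisson Galton–Watson laws with means $a$ and $\lambda$.

Call $(\lambda,s,q)$ *testable* if there is $\beta>0$ such that, for every $\epsilon>0$, some depth $b$ and some set $A$ satisfy
$$\mathbb P_b(A)>\beta,\qquad \mathbb Q_b(A)<\epsilon.$$
We may take $A$ finite. Maier and Massoulié [2, Theorem 1.1(ii)], applied with parameters $(\lambda/s,qs,s)$, show that testability holds if $qs^2>\alpha$ and $\lambda>\lambda_0(s,q)$. They also show that it fails if $qs^2\le\alpha$.

## IV. Proposed Algorithm and Main Results

### A. Proposed algorithm

Assume testability. Set $K=8\mu^2/(\mu-1)^2$ and $B=\lceil8K/\beta\rceil$. Choose $b$ and a finite $A$ as above, with $\epsilon=e^{-4}(8a\lambda)^{-B}$. Let $D$ be the largest number of vertices of a tree occurring in $A$, and put $\eta=1/(4\lambda D)$. None of these depends on $n$.

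Let $h$ be the least integer with $\beta\mu^h\ge8\log n$, and set
$$\ell=h+b+1,\qquad R=\lfloor\sqrt{\log\log n}\rfloor.$$

For two rooted trees, let $W_0=B$ if their depth-$b$ truncations form a pair in $A$, and let $W_0=0$ otherwise. In the first case we call the pair *certified*. Define
$$W_{j+1}(t,\tilde t)=\max_{\mathfrak m}\sum_{(i,i')\in\mathfrak m}\big(W_j(t_i,\tilde t_{i'})-1\big).$$
Here $\mathfrak m$ ranges over partial matchings between the children of the two roots, and $t_i,\tilde t_{i'}$ are the subtrees of these children.

Thus $W_h$ is the maximum of $Bm-f$ over common rooted subtrees of height at most $h$ with $f$ edges and $m$ certified vertices at depth $h$. A pair of trees *passes* if $W_h\ge B\log n$.

**Algorithm 1.** Start with empty candidate sets $\mathcal M_u$.

1. *Anchors.* Declare $(u,x)$ an anchor if all of the following hold:
   - $u\in V_j$ for some $j\le d_*$ with $|V_{\le j+\ell}|\le\eta n$;
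   - the ball of radius $\ell$ around $x$ in $\tilde H$ is a tree;
   - there are five distinct children $u_i$ of $u$ and five distinct neighbors $x_i$ of $x$ such that the subtree at $u_i$ and the branch at $x_i$ pass.
2. *Paths.* Consider all paths $u_0,\dots,u_k$ in $T$ and $x_0,\dots,x_k$ in $\tilde H$ with $k\le R$. If $(u_0,x_0)$ and $(u_k,x_k)$ are anchors, add $x_i$ to $\mathcal M_{u_i}$ for every $i$.
3. *Output.* Return $\hat\pi(u)=x$ if $\mathcal M_u=\{x\}$, and $\perp$ otherwise.

With high probability all degrees are at most $\log n$. Every neighborhood examined then has size $n^{o(1)}$, so the running time is $n^{2+o(1)}$.

### B. Main results

Define
$$\gamma_d=\sum_{i=1}^d s^i(1-\theta)^{i-1}\theta,\qquad p_d^*=\theta-\mu\theta(1-\theta)(1-\gamma_d).$$

**Theorem 1.** *Suppose $(\lambda,s,q)$ is testable. Then Algorithm 1 is globally correct. If $d_*-d\to\infty$, then $\mathrm{succ}_d\ge p_d^*-o(1)$. Moreover, uniformly over the possible labels $v$,*
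$$\mathsf P(\mathcal M_v=\{\pi^*(v)\}\mid v\in V_d)\ge p_d^*-o(1).$$

**Theorem 2.** *Let $0\le d\le d_0$, and consider any estimator.*

*(a) If $s<1$ and the estimator is globally correct, then $\mathrm{succ}_d\le p_d^*+o(1)$.*

*(b) If $s<1$ and $d-d_*\to\infty$, then $\mathrm{succ}_d\to0$. Also, if $s<1$, the expected number of correct matches in the whole tree is $o(n)$.*

*(c) If $qs^2<\alpha$, then $\mathrm{succ}_d\to0$.*

Combining the two theorems with [2] gives the following.

**Corollary 1.** *Let $s<1$ and $qs^2\neq\alpha$, and let $\lambda$ be large in terms of $s$ and $q$. Suppose $d\le d_0$ and $|d-d_*|\to\infty$. The best success rate of a globally correct estimator is $p_d^*+o(1)$ if $qs^2>\alpha$ and $d<d_*$, and it is $o(1)$ otherwise.*

**Remark 1.** The bounds in [1] are at most a quantity $\mathsf P(2Y+Z\ge3)$, where $Y,Z$ are independent Poisson variables of total mean at most $\mu\theta$. This event requires $Y+Z\ge2$ and excludes $(Y,Z)=(0,2)$. By contrast, $p_d^*\ge p_0^*=\mathsf P(\mathrm{Poi}(\mu\theta)\ge2)$.

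At $\mu=2$, the formula of [1] gives at most about $0.41$. Ours gives $p_0^*\approx0.473$, rising to about $0.757$ at large depths when $s=0.9$. Up to the depth threshold, the root is therefore the hardest vertex to match.

**Remark 2.** On the depth range of [1], we may replace $d_*$ in Step 1 by $(1-\epsilon)d_0+R$. The proof then bounds the probability of a false match by $n^{-\epsilon+o(1)}$, compared with $O(n^{-\epsilon/3})$ in [1].

## V. Proof Sketch of the Main Results

### A. Optimal probability and depth

Call an edge of $T$ *open* if it lies in $H$. A subtree can be recognized once it has about $\log n$ open descendants. This takes $\log\log n/\log\mu$ generations, and the cascade stops growing at depth $d_0$. These two facts give $d_*$.

A vertex whose open cluster extends far in two directions lies between two anchors. This happens with probability $p_d^*$. Any other vertex lies in a small piece that is attached by at most one open edge.

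Moving such a piece to an unused component of $H$ costs a factor of order $1/n$ in likelihood, and there are order $n$ destinations. Guessing its position therefore risks an error. Beyond depth $d_*$, the whole cluster can be moved without breaking any open edge.

### B. The correlation threshold

We expand the likelihood ratio in orthonormal signed subgraph counts of $G$, conditioned on $T$. There are far more than $\alpha^{-k}$ graphs with $k$ edges. We show that their conditional expectations nevertheless lie close to a space of dimension about $\alpha^{-k}$, indexed by forests with few decorations. Bessel's inequality then bounds their total contribution by about $(qs^2/\alpha)^k$.

## VI. Conclusion

We have identified the optimal error-free matching probability, the depth threshold and the correlation threshold. The results do not settle the following cases:

- parameters with $qs^2\ge\alpha$ that are not testable, including the boundary $qs^2=\alpha$;
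- the window $d=d_*+O(1)$;
- the optimal probability and depth when $s=1$.

Depths beyond $d_0$ are covered only collectively, by Theorem 2(b).

## Appendix A. Related Work

Our score is a variant of the tree matching weight of [10]. Amplifying a fixed-depth test over one generation of the common tree follows an idea in [11]. The use of five branches to exclude all false matches is due to Cheng, Wang and Ying [9], who treat fully observed graphs of growing degree.

Exchanging small tree components to prove impossibility goes back to [3]. We also exchange pieces attached by one edge. For fully observed graphs, the analogous vertices lie in the giant component but outside its 2-core, and they are left undecided in [5] and [13].

The expansion in signed subgraph counts is used in [12] and [8] to study low-degree polynomials. The dimension bound in Appendix E lets us control all degrees.

## Appendix B. Live-edge Graph and Branching Estimates

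Let $U=G\cup H$, $\Lambda=\log n$ and $\nu_d=\mathsf E|V_d|$. The letters $c,C$ denote positive constants that may change from line to line.

With high probability, $U$ has maximum degree at most $\Lambda$. Also, at least $e^{-a}n/2$ vertices lie outside $T$, as one sees by counting isolated vertices of $G$. Finally, $T$ has height at most $\Lambda^2$ with high probability, since the largest finite distance in $G$ is $O(\log n)$ [15].

**Lemma 1.** *Given $T$, or given the search up to any step, the pairs $(G_e,H_e)$ are independent. A discovered tree edge is open with probability $s$. Any other pair lies in $U$ with probability at most $C/n$ and, if $s<1$, in $H$ with probability at least $c/n$.*

*Given a tree $T$ of maximum degree at most $\Lambda$, a specified ball of radius $O(\log\log n)$ in $U$ contains a cycle with probability at most $n^{-1+o(1)}$.*

*Proof.* The conditioning fixes $G_e$ on the queried pairs and nothing else. Also, $e$ lies in $G$, $H$ and $G\cap H$ with probabilities $a/n$, $\lambda/n$ and $\mu/n$. This gives the first part.

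A ball of radius $j$ with a cycle contains a path from its center joined to a cycle, with at most $2j+1$ edges in all. Some edge of this cycle is not in $T$. There are $O(j^3)$ choices for the shape and this edge. The other edges form a tree, so the expected count is at most $Cj^3(\Lambda+C)^{2j}/n$. ∎

Suppose $N_u$ vertices have been discovered when $u$ is processed. Give $u$ an additional $\mathrm{Bin}(N_u,a/n)$ artificial children. Let each of them start an independent Galton–Watson tree with offspring law $\mathrm{Bin}(n,a/n)$. The result $T^+\supseteq T$ is itself such a Galton–Watson tree. Write $V_d^+$ for its levels.

Declare the new edges open independently with probability $s$. Given $(T,T^+)$, all edges are then open independently with probability $s$.

**Lemma 2.** *We have $\nu_d\le\min(a^d,n)$ and $a^d-\nu_d\le Ca^{2d}/n$. For $d\le d_0$ we have $\nu_d\ge ca^d$. Moreover:*

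*(i) if $\mathsf P(\mathcal B)=o(1)$, then $\mathsf E[|V_d^+|;\mathcal B]=o(a^d)$;*

*(ii) if a random set $X$ of vertices of $T^+$ has $\mathsf E|X|=o(a^d)$, then the expected number of vertices of $V_d^+$ within a fixed distance of $X$ is $o(a^d)$.*

*Proof.* We use the standard bound $\mathsf E|V_j^+|^2\le Ca^{2j}$. The expected number of artificial children of $V_j$ is at most $(a/n)\mathsf E[|V_j||V_{\le j+1}|]\le Ca^{2j}/n$. Multiplying by $a^{d-j-1}$ and summing over $j<d$ bounds $a^d-\nu_d$.

In particular, $\nu_d\ge a^d/2$ for $d\le d_0-C$. The conditional mean of $|V_{d+1}|$ is $(n-|V_{\le d}|)(1-(1-a/n)^{|V_d|})$. Hence $\nu_{d+1}\ge c\nu_d-o(n)$, which handles the remaining $O(1)$ levels.

Both (i) and (ii) follow from Cauchy–Schwarz. For (ii), the squared sizes of the balls of fixed radius around the vertices of $V_j^+$ have expected sum $O(a^j)$. ∎

Deleting $v$ from its open cluster in $T^+$ leaves components that we call the *directions* of $v$.

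**Lemma 3.** *For $\epsilon,c>0$ there is $J$ such that the following hold for large $n$ and all $d$.*

*(i) In expectation, all but $(p_d^*+\epsilon)a^d$ vertices of $V_d^+$ have at most one infinite direction and at most $J$ vertices in finite directions.*

*(ii) Consider any property of the tree of open descendants that holds at the root with probability at least $c$. In expectation, at least $(p_d^*-\epsilon)a^d$ vertices of $V_d^+$ have two directions that each contain a vertex with this property at distance $J$.*

*Proof.* After division by $a^d$, these expectations are probabilities for the endpoint $v$ of a spine of length $d$. Each strict ancestor of $v$ has $\mathrm{Bin}(n-1,a/n)$ further children, and all other vertices reproduce as usual.

The open offspring laws converge to $\mathrm{Poi}(\mu)$, and their survival probabilities converge to $\theta$. So the number $N$ of infinite downward directions is asymptotically $\mathrm{Poi}(\mu\theta)$.

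Independently, follow the spine upward until its open part ends or an ancestor has an infinite open side branch. The number of steps has a geometric tail, uniformly in $n$ and $d$. The second outcome occurs at step $i\le d$ with limiting probability $s^i(1-\theta)^{i-1}\theta$. Hence $v$ has at least two infinite directions with probability
$$\mathsf P(N\ge2)+\mathsf P(N=1)\gamma_d+o(1)=p_d^*+o(1).$$

The sizes of finite Galton–Watson clusters are tight, which gives (i). The generation sizes of surviving clusters tend to infinity. So for large $J$, outside an event of small probability, each infinite direction has many off-spine vertices at distance $J$. Their subtrees are independent copies of $T^+$, which gives (ii). ∎

## Appendix C. Proof of Theorem 1

The algorithm does not use the labels of $\tilde H$, so we take $\pi^*$ to be the identity.

### A. Global correctness property

A passing test has a *witness* $(\tau,\tilde\tau)$. It consists of the two copies of a common subtree with $m\ge\log n$ certified vertices and $f\le Bm$ edges, together with the full depth-$b$ trees at the certified vertices.

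**Lemma 4.** *With probability $1-O(1/n)$, no test made by the algorithm has a witness with $\tau$ and $\tilde\tau$ vertex-disjoint.*

*Proof.* The maximum degree exceeds $\Lambda$ with probability $n^{-\omega(1)}$. So we may restrict to witnesses with at most $\sqrt n$ vertices on each side.

Fix disjoint labeled trees $\tau,\tilde\tau$. Let $I,\tilde I$ be the vertices of depth less than $b$ in their attached trees. In $H$, the edges of $\tilde\tau$ must be present, and $\tilde I$ must have no neighbor outside $\tilde\tau$. This event depends only on pairs meeting $\tilde\tau$.

Condition on these pairs and run the search. When a vertex of $\tau$ is processed, its prescribed children must be found by fresh queries. If it lies in $I$, at least $(1-2\eta)n$ other fresh queries must fail, because Step 1 requires that at most $\eta n$ vertices have been discovered. By successive conditioning, the witness occurs with probability at most
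$$(a/n)^{e(\tau)}(\lambda/n)^{e(\tilde\tau)}\exp\big(-(1-2\eta)(a|I|+\lambda|\tilde I|)\big),$$
where $e(\cdot)$ counts edges.

An attached tree $t$ has at most $n^{e(t)}/|\mathrm{Aut}(t)|$ labelings with a given root. If it has $i$ vertices of depth less than $b$, its Galton–Watson probability is $a^{e(t)}e^{-ai}/|\mathrm{Aut}(t)|$. The same holds with $\lambda$ in place of $a$. Summing over the attached pair at one certified vertex therefore gives at most $e^{4\eta\lambda D}\mathbb Q_b(A)\le e^{-3}(8a\lambda)^{-B}$.

There are at most $8^f$ shapes for the common subtree with its certified set. So the expected number of witnesses is at most
$$n^2\sum_{m\ge\log n}\ \sum_{f\le Bm}(8a\lambda)^{f-Bm}e^{-3m}=O(1/n).\qquad∎$$

**Proposition 1.** *With high probability, $\mathcal M_u\subseteq\{u\}$ for all $u$.*

*Proof.* The probability that $U$ has a connected subgraph with at most $10\ell$ edges and more edges than vertices is at most $\sum_{j\le10\ell}j^4C^j/n=n^{-1+o(1)}$. Exclude this event and the exceptional event of Lemma 4.

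We first show, as in [9], that all anchors are correct. Suppose $(u,x)$ is an anchor with $u\ne x$. For each $i\le5$, the two sides of a witness intersect. So a path from $u$ through $u_i$ meets a path from $x$ through $x_i$, and both have length at most $\ell$.

If the second path contains $u$, stop it there. Otherwise follow the first path until it hits the second, and return along the second to $x$. In either case we get a simple $u$–$x$ path whose first edge is $uu_i$ or whose last edge is $x_ix$.

One path serves at most two indices, so there are three distinct paths. Their union has more edges than vertices, which is a contradiction.

A false match in Step 2 now requires two distinct paths of length at most $R$ with the same ends, one in $T$ and one in $H$. Their union contains a cycle of length at most $2R$ that meets $V_{\le d_*}$. Count such a cycle together with a $G$-path from $1$ that meets it only at its end. The expected count is at most
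$$\sum_{j\le d_*}\sum_{k\le2R}\frac{a^j(2\lambda)^k}{n}\le\frac{C^Ra^{d_*}}n\le\frac{C^R}{\log n}=o(1).\qquad∎$$

### B. Per-vertex inclusion guarantee

Call $w\in T^+$ *thriving* if it has at least $\mu^h/2$ open descendants at distance $h$, and at most $K\mu^h$ within distance $h$. The Paley–Zygmund inequality gives the first condition probability at least $(\mu-1)/(4\mu)$. By Markov's inequality and the choice of $K$, the root is thriving with probability at least $(\mu-1)/(8\mu)$.

Suppose $w$ is joined to its parent $u$ by an open edge. Call $w$ *recognized* if $w\in T$, the $\ell$-ball around $u$ in $H$ is a tree, and the subtree and the $H$-branch at $w$ pass.

**Lemma 5.** *Let $j\ge1$ and $d_*-j\to\infty$. In expectation, only $o(a^j)$ vertices of $V_j^+$ are thriving, have an open parent edge and are not recognized.*

*Proof.* Note that $a^{j+h}=o(n)$. The expected total number of artificial open descendants at distance $h$ below $V_j^+$ is
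$$s^h(a^{j+h}-\nu_{j+h})=o(a^j\mu^h).$$
So, apart from $o(a^j)$ vertices in expectation, each thriving $w$ has a set $Y_w\subseteq V_{j+h}$ of at least $3\mu^h/8$ open descendants. By Lemmas 1 and 2, we may also discard those $w$ whose $(\ell+1)$-ball in $U$ has a cycle, and assume $|V_{\le j+h}|=o(n)$.

Condition on $T$, $T^+$ and their open edges down to depth $j+h$. Take distinct $y,y'\in V_{j+h}$, and explore $U$ to distance $2b$ from them, ignoring their parent edges. By Lemma 1, with probability $1-o(1)$ this finds two disjoint trees that meet $V_{\le j+h}$ only at $y$ and $y'$. By Poisson approximation, their joint law converges to that of two independent branching trees from Section III.

On this event, the first $b$ levels of $T$ below $y$ are exactly the explored $G$-neighborhood of $y$. Indeed, a competing ancestor in $V_{j+h}$ would lie within distance $2b$ of $y$.

Thus the vertices of $Y_w$ are certified with probability $\mathbb P_b(A)+o(1)$, and these events have covariances $o(1)$. By Chebyshev's inequality, at least $\beta\mu^h/4$ of them are certified with probability $1-o(1)$. The open descendants of $w$ in $T$ then give
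$$W_h\ge B\beta\mu^h/4-K\mu^h\ge B\beta\mu^h/8\ge B\log n.\qquad∎$$

*Proof of Theorem 1.* Global correctness is Proposition 1.

Apply Lemma 3(ii) to the property of having five thriving children along open edges. In expectation, at least $(p_d^*-\epsilon)a^d$ vertices of $V_d^+$ lie on an open path of length $2J$ between two vertices with this property.

We have $d+J\le d_*$, and $|V_{\le d+J+\ell}|\le\eta n$ with high probability. So by Lemmas 5 and 2, both ends of the path are anchors, apart from $o(a^d)$ cases in expectation. The path then lies in $T\cap H$, and Step 2 matches it because $2J\le R$. With Proposition 1 and Lemma 2(i), this gives $\mathrm{succ}_d\ge p_d^*-\epsilon-o(1)$.

It remains to treat individual labels when $d\ge1$. Relabel the graphs so that $v$ becomes $v'$ and the other labels keep their relative order. This preserves their law.

The $T$-path to any vertex is its lexicographically first shortest path from $1$. So the relabeling can alter the tree down to depth $d+R+\ell$ only if $v$ lies on a $G$-cycle of length at most $2(R+\ell+1)$. Given $v\in V_d$, this has probability $o(1)$, by symmetry and Lemmas 1 and 2. The set $\mathcal M_v$ depends only on that part of $T$ and on $H$. Hence the conditional success probabilities of any two labels differ by $o(1)$. ∎

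## Appendix D. Proof of Theorem 2(a) and (b)

Assume $s<1$. A *$j$-piece* is a set $S$ of vertices of $T$ that is connected by open edges and has exactly $j$ open edges of $T$ leaving it. Its *volume* is $\sum_{u\in S}(1+\deg_Hu)^2$. A *spare* is a tree component of $H$ that is disjoint from $T$.

**Lemma 6.** *There are $c,C>0$ with the following property. For $1\le L\le c\log n$, there is an event $\mathcal S$ of probability $1-o(1)$ such that, for every estimator, every $v\in T$ and $j\in\{0,1\}$,*
$$\begin{aligned}&\mathsf P\big(\hat\pi(v)=\pi^*(v),\ \mathcal S,\ v\text{ lies in a $j$-piece of volume at most }L\mid T\big)\\&\qquad\le e^{CL}n^{j-1}\,\mathsf P\big(\hat\pi(v)\notin\{\pi^*(v),\perp\}\mid T\big).\end{aligned}$$

*Proof.* *Supply of spares.* Consider a tree $t$ with $\sum_u(1+\deg_tu)^2\le L$. It has at most $L$ vertices and at most $e^{2L}$ automorphisms. Suppose at least $e^{-a}n/2$ vertices lie outside $T$. By Lemma 1, the number $X$ of spares isomorphic to $t$ has conditional mean at least $2ne^{-C_1L}$, for a constant $C_1$.

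Distinct components are disjoint, so $\mathrm{Var}X\le\mathsf EX+O(L^2/n)(\mathsf EX)^2$. There are at most $4^L$ trees $t$. Hence, for small $c$, with high probability each of them has at least $ne^{-C_1L}$ spare copies. Let $\mathcal S$ be this event.

*The exchange.* Condition on $T$ and on the estimator's internal randomness. The probability of a configuration $(H,\pi)$ is proportional to $\prod_{e\in H}o_e$. Here $o_e=s/(1-s)$ for $e\in T$, and $o_e=\Theta(1/n)$ otherwise.

Take a configuration in the event on the left, with piece $S$. For each spare copy $S'$ of $T[S]$, let $\sigma$ be the involution that exchanges $S$ and $S'$ along an isomorphism. The configuration $(H',\pi')=(\sigma H,\pi\sigma)$ gives the same observation. Since $\pi'(v)\ne\pi(v)$, the estimator is now wrong at $v$.

The exchange moves at most $L$ edges, and it reduces $|H\cap T|$ by exactly $j$. So it multiplies the probability by at least $e^{-CL}n^{-j}$.

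*Preimages.* Given $(H',\pi')$, the set $S$ is the $H'$-component of $v$. The map $\sigma|_S$ embeds $T[S]$ in $H'$ and sends $v$ to the known vertex $\pi'^{-1}(\hat\pi(v))$.

Root $T[S]$ at $v$, and map each child to a uniform neighbor of its parent's image. Any admissible $\sigma|_S$ arises with probability at least $\prod_{u\in S}(\deg_Hu)^{-\deg_Hu}\ge e^{-L}$. So there are at most $e^L$ preimages. Summing over all exchanges proves the lemma. ∎

*Proof of Theorem 2(b).* Take $L=c\log n$, with $c$ so small that $e^{CL}\le\sqrt n$. Let $Y(w)$ be the volume of $w$ together with its open descendants in $T$. Call $w$ *heavy* if $Y(w)>L$.

Given the search until $u$ is processed and the states of the edges above $u$, the mean of $(1+\deg_Hu)^2$ is bounded. Hence
$$\mathsf E\sum_{w\in V_j}Y(w)\le C\sum_{k\ge0}s^k\nu_{j+k}.\tag{1}$$
For $j\le d_0$, Lemma 2 bounds this by $Ca^j\mu^{d_0-j}=Ca^j\mu^{d_*-j}\log n$.

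Fix $i$. Since $d-d_*\to\infty$, the expected number of heavy vertices at depths $d-i,\dots,d$ is $o(a^d)$. By Lemma 2(ii), so is the expected number of vertices of $V_d$ within distance $i$ of one.

The open cluster of a vertex reaches $i$ levels above it with probability at most $s^i$. Every remaining vertex of $V_d$ lies in a $0$-piece of volume at most $L$. Lemma 6 gives $\mathrm{succ}_d\le s^i+n^{-1/2}+o(1)$. Now let $i\to\infty$.

For the whole tree, sum (1) over all $j$. This shows that the expected number of heavy vertices is $O(n/\log n)$. Balls of radius $i$ in $G$ have sizes with bounded second moment. So in expectation $o(n)$ vertices are within distance $i$ of a heavy one, and the same argument gives at most $(s^i+o(1))n$ correct matches. ∎

*Proof of Theorem 2(a).* By (b), we may assume $d\le(d_*+d_0)/2$. Then $\nu_d\sim a^d$.

Let $v\in V_d$ have the properties in Lemma 3(i). Together with the vertices of $T$ in its finite directions, it forms a $0$-piece or a $1$-piece with at most $J+1$ vertices. By Lemma 1 and Markov's inequality, this piece has volume at most a constant $L=L(\epsilon)$ with conditional probability at least $1-\epsilon$.

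Summing Lemma 6 over $v\in V_d$ gives
$$\mathrm{succ}_d\le p_d^*+2\epsilon+o(1)+\frac{2e^{CL}}{\nu_d}\,\mathsf E\,|\{v\in V_d:\hat\pi(v)\notin\{\pi^*(v),\perp\}\}|.$$
The last term tends to zero by global correctness and Lemma 2(i). Since $\epsilon$ is arbitrary, the claim follows. ∎

## Appendix E. Proof of Theorem 2(c)

### A. Reduction to signed subgraph counts

Let $p=a/n$ and $\chi_e=(G_e-p)/\sqrt{p(1-p)}$. Standardize $H_e$ in the same way to get $\tilde\chi_e$. Their correlation $\rho$ satisfies $\rho^2\to qs^2$.

Let $Q$ be the set of queried pairs, and put
$$z_e=\mathsf E[\chi_e\mid T]=\chi_e\mathbf 1\{e\in Q\}.$$
For an edge set $S$, a subscript $S$ denotes the product over $S$. By Lemma 1, the density of $H$ given $T$, relative to $\mathrm{ER}(n,\lambda/n)$, is
$$\prod_e(1+\rho z_e\tilde\chi_e)=\sum_S\rho^{|S|}z_S\tilde\chi_S.$$

Fix $v$. Let $O$ range over the orbits of edge sets under permutations fixing $v$, and let $k(O)$ be the number of edges. Define
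$$f_O=|O|^{-1/2}\sum_{S\in O}\chi_S,\qquad \hat f_O=\mathsf E[f_O\mid T]=|O|^{-1/2}\sum_{S\in O}z_S.$$
The functions $f_O$ are orthonormal.

Compare the law of $(\tilde H,\pi^*(v))$ given $T$ with that of an Erdős–Rényi graph and an independent uniform vertex. Averaging over $\pi^*$ replaces each $z_S$ by its orbit average. So the density has squared $L^2$ norm $\sum_O\rho^{2k(O)}\hat f_O^2$.

Under the reference law, a guess is correct with probability at most $1/n$. Cauchy–Schwarz therefore gives
$$\mathsf P(\hat\pi(v)=\pi^*(v)\mid T)\le\Big(\frac1n\sum_O\rho^{2k(O)}\hat f_O^2\Big)^{1/2}.\tag{2}$$

Let $\mathcal R$ be the event that $T$ has maximum degree at most $\Lambda$ and height at most $\Lambda^2$.

**Proposition 2.** *For each $y\in(0,\alpha)$ there is $C$ such that, for large $n$ and all $v$ and $k$,*
$$\sum_{k(O)=k}\mathsf E[\hat f_O^2;\mathcal R]\le Cy^{-k}.$$

*Proof of Theorem 2(c).* Choose $qs^2<y<\alpha$, and split the sum in (2) at a constant degree $k_0$.

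For $d\ge1$, the function $f_O$ is symmetric in all vertices other than $v$. Hence
$$\mathsf E[|\hat f_O|\mid v\in V_d]\le\frac{\mathsf E\big[|f_O|\cdot|\{w:\mathrm{dist}_G(v,w)=d\}|\big]}{\nu_d}\le C,$$
by Cauchy–Schwarz and Lemma 2. For $d=0$ the bound is immediate. So the finitely many orbits with $k(O)\le k_0$ contribute $o(1)$.

For the other orbits, use Proposition 2 and $\mathsf P(v\in V_d)\ge c/n$. The event $\mathcal R^c$ contributes $o(1)$ by Lemma 2(i). We obtain
$$\mathrm{succ}_d\le o(1)+C\Big(\sum_{k>k_0}(\rho^2/y)^k\Big)^{1/2}.$$
Let $n\to\infty$ and then $k_0\to\infty$. ∎

The rest of this appendix proves Proposition 2. Since $y<\alpha$ is arbitrary, a bound $Cy^{-k}e^{o(k)}$ suffices. Here $o(k)/k\to0$ as $n\to\infty$, uniformly in $k$.

### B. Graphs of large excess

By Otter's theorem [14], $\Psi=\sum_ty^{e(t)}$ is finite, where $t$ ranges over unlabeled rooted trees. Therefore $\Phi=\prod_{e(t)\ge1}(1-y^{e(t)})^{-1}$ is also finite.

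Split an edge set as $S=S_0\cup S_1$, where $S_1$ consists of the components with more edges than vertices. The *excess* $r$ is the number of edges of $S_1$ minus its number of vertices. Note that $S_1$ has at most $r$ components.

A graph of excess zero is a multiset of trees and unicyclic graphs. A unicyclic graph with $j$ edges is a tree plus one of at most $j^2$ edges. So the product analogous to $\Phi$ converges for every $y<\alpha$, and there are at most $Cy^{-k}$ orbits of excess zero with $k$ edges.

Deleting $r$ suitable edges reduces excess $r$ to zero and keeps the vertex set. So the number of orbits with $k$ edges and excess $r$ is at most
$$Cy^{-k}\binom{2k^2}{r}\le Cy^{-k}\min\{(2k^2)^r,\ e^{2k}k^r\}.\tag{3}$$

Let $\prec$ be the depth-first preorder of $T$, with siblings ordered by label. The search rule shows that a pair lies in $Q$ exactly in the following cases:

- exactly one of its ends is in $T$;
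- its ends have depths differing by at least two;
- its ends are $u\in V_j$ and $w\in V_{j+1}$, with $u\prec w$.

For the last case, $w$ is still undiscovered when $u$ is processed exactly when its parent is $u$ or comes after $u$. This is equivalent to $u\prec w$.

Put $M=\lceil e^{\sqrt\Lambda}\rceil$. Cut the preorder into at most $M$ consecutive *blocks* of size at most $\lceil n/M\rceil$. The *color* of a vertex of $T$ is its depth together with its block. Vertices outside $T$ share one further color.

Write $z=z^{\mathrm t}+z^{\mathrm l}+z^{\mathrm g}$ for the tree, local and global parts, defined as follows:

- $z_e^{\mathrm t}=\mathbf 1\{e\in T\}/\sqrt{p(1-p)}$;
- $z_e^{\mathrm l}=-\sqrt{p/(1-p)}$ on pairs of $Q$ inside a block, and is zero elsewhere;
- $z_e^{\mathrm g}=-\sqrt{p/(1-p)}$ on the other pairs of $Q$, and is zero elsewhere.

The colors of its ends determine $z_e^{\mathrm g}$. Their colors and their order determine $z_e^{\mathrm l}$. Also $|z_e^{\mathrm t}|+|z_e^{\mathrm l}|+|z_e^{\mathrm g}|\le3|\chi_e|$.

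Expand $z_S$ accordingly, and let $z_S^{(m)}$ be the sum of the terms with at least $m$ local factors. Define
$$E_O^{(m)}=|O|^{-1/2}\sum_{S\in O}z_{S_0}z_{S_1}^{(m)}.$$
In particular, $E_O^{(0)}=\hat f_O$.

**Lemma 7.** *If $O$ has $k$ edges and excess $r$, then*
$$\mathsf E[(E_O^{(m)})^2;\mathcal R]\le(C\Lambda)^kn^{-r}M^{-(m-2r)_+}.$$

*Proof.* Let $O_1$ be the orbit of $S_1$, and let $k_1=|S_1|$. For $S_1\in O_1$, put $g_{S_1}=(|O|/|O_1|)^{-1/2}\sum\chi_{S_0}$, where the sum is over its completions $S_0$ to a member of $O$. This function has unit norm and is independent of $\chi_{S_1}$. Cauchy–Schwarz gives
$$(E_O^{(m)})^2\le\Big(\sum_{S_1\in O_1}|z_{S_1}^{(m)}|\Big)\Big(\frac1{|O_1|}\sum_{S_1\in O_1}|z_{S_1}^{(m)}|\,\mathsf E[g_{S_1}^2\mid T]\Big).$$
The second factor has mean at most $(3\mathsf E|\chi_e|)^{k_1}\le(6\sqrt p)^{k_1}$. It remains to bound $p^{k_1/2}$ times the first factor, pointwise on $\mathcal R$.

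The matrices $\sqrt p|z^{\mathrm t}|$, $\sqrt p|z^{\mathrm g}|$ and $\sqrt p|z^{\mathrm l}|$ have row sums at most $2\Lambda$, $2a$ and $4a/M$. The last two have entries at most $2p$.

Fix one of the $3^{k_1}$ assignments of types to the edges of $S_1$. The edges of tree type must form a forest, or else the term vanishes. Extend them to a spanning forest, with $j\le r$ components. The other $r+j$ edges each contribute at most $2p$.

At least $(m-2r)_+$ local edges lie in the spanning forest. Summing over its embeddings, from the leaves inward, gives at most
$$n^j(2p)^{r+j}(C\Lambda)^{k_1}M^{-(m-2r)_+}.$$
This proves the lemma. ∎

*Proof of Proposition 2 for $k\le e^{\Lambda^{3/4}}$.* By (3), at most $Cy^{-k}e^{o(k)}$ orbits have $r\le k\Lambda^{-7/8}$, and each contributes at most $1$. By Lemma 7 with $m=0$, the others contribute at most
$$Cy^{-k}(C\Lambda)^k\sum_{r>k\Lambda^{-7/8}}(2k^2/n)^r\le Cy^{-k}\big(C\Lambda e^{-\Lambda^{1/8}/2}\big)^k\le Cy^{-k}.\qquad∎$$

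### C. Terms with many local factors

From now on, let $k>e^{\Lambda^{3/4}}$ and $m=\lceil k\Lambda^{-1/8}\rceil$. When $k>ne^{-\Lambda^{1/4}}$, we change the split in the definition of $E_O^{(m)}$ to $S_0=\emptyset$ and $S_1=S$.

**Lemma 8.** *For large $n$, $\sum_{k(O)=k}\mathsf E[(E_O^{(m)})^2;\mathcal R]\le1$.*

*Proof.* First let $k\le ne^{-\Lambda^{1/4}}$. By (3) and Lemma 7, the sum is at most
$$(C\Lambda)^k\sum_{r\le k}(k/n)^rM^{-(m-2r)_+}.$$
Whether $r\ge m/4$ or $r<m/4$, the summand is at most $e^{-k\Lambda^{1/8}/4}$. This suffices.

Now let $k>ne^{-\Lambda^{1/4}}$. Pointwise,
$$\sum_{k(O)=k}(E_O^{(m)})^2\le\Big(\max_{k(O)=k}\frac1{|O|}\sum_{S\in O}|z_S^{(m)}|\Big)\sum_{|S|=k}|z_S^{(m)}|.$$

We have $|z_S^{(m)}|\le\prod_{e\in S}2\sqrt p\,(1+p^{-1}\mathbf 1\{e\in T\})$. On $\mathcal R$, a uniform permutation fixing $v$ sends $j$ given edges into $T$ with probability at most $(C\Lambda/n)^j$. Indeed, these edges must form a forest. If it has $w\le2j$ vertices other than $v$, then it has at most $n^{w-j}\Lambda^j$ embeddings in $T$, out of at least $((n-1)/e)^w$ injections. So the first factor is at most $(C\Lambda\sqrt p)^k$.

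The second factor is at most
$$\frac{M^{-m}}{k!}\Big(\sum_e\big(|z_e^{\mathrm t}|+|z_e^{\mathrm g}|+M|z_e^{\mathrm l}|\big)\Big)^k\le M^{-m}(Cn^{3/2}/k)^k.$$
The product is at most $(C\Lambda n/k)^kM^{-m}\le\big(C\Lambda e^{\Lambda^{1/4}-\Lambda^{3/8}}\big)^k\le1$. ∎

### D. The dimension bound

**Lemma 9.** *The functions $(\hat f_O-E_O^{(m)})\mathbf 1_{\mathcal R}$ with $k(O)=k$ span a space $\mathcal V$ of dimension at most $y^{-k}e^{o(k)}$.*

*Proof.* A *pattern* $\Gamma$ consists of:

- a forest on at most $2k$ vertices, with isolated vertices allowed;
- a color for each vertex;
- a linearly ordered set of at most $2m$ *marked* vertices;
- at most one distinguished vertex.

An injection $\phi$ into $[n]$ *realizes* $\Gamma$ if it maps edges to edges of $T$, preserves colors, and orders the marked vertices as $\prec$ does. It must also send the distinguished vertex, and no other, to $v$. For an orbit $O_0$, define
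$$N_{O_0,\Gamma}(T)=\sum_{\phi\text{ realizing }\Gamma}\ \ \sum_{S_0\in O_0\text{ avoiding the image of }\phi}z_{S_0}.$$

Write the sum over $S_1$ in $\hat f_O-E_O^{(m)}$ as a sum over injections, and fix the edge types. Take the edges of tree type as the forest, and mark the ends of the fewer than $m$ local edges. The colors and the order of the marked vertices then determine all global and local factors.

So $\hat f_O-E_O^{(m)}$ is a linear combination of functions $N_{O_0,\Gamma}$, with coefficients that do not depend on $T$. If $k_1=|S_1|$, then $\Gamma$ has at most $k_1$ edges, and $O_0$ has excess zero and $k-k_1$ edges. By (3), it suffices to show that at most $y^{-k_1}e^{o(k)}$ such patterns, up to isomorphism, can be realized on $\mathcal R$.

There are at most $N=M(\Lambda^2+1)+1$ colors. Call an edge of $T$ *crossing* if its ends lie in different blocks. Its upper end is then a strict ancestor of the first vertex of some block. So there are at most $M\Lambda^3$ crossing edges. Since $e^{\Lambda^{3/4}}<k\le n^2$, we have
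$$(N+M\Lambda^3)\log k=o(k),\qquad m\log\Lambda=o(k).$$

Root each component of a realizable pattern at its vertex of least depth. We specify the pattern in five steps.

1. *The forest.* List the components that contain marks, in the order of their first marks. Give the other components as a multiset of rooted trees with colored roots. The number of choices is at most
$$y^{-k_1}(2m+1)\Psi^{2m}\big((2k+1)\Phi\big)^N=y^{-k_1}e^{o(k)}.$$
The factors $2k+1$ account for isolated vertices.

2. *The distinguished vertex, and the crossing edges with the colors of their ends.* There are at most $(2k+1)(1+kN^2)^{M\Lambda^3}=e^{o(k)}$ choices.

3. *The marked set.* There are at most $\sum_{j\le2m}\binom{2k}j=e^{o(k)}$ choices.

4. *The order of the marks.* Within a component with $j$ marks, it is enough to order, at each vertex, the children whose subtrees contain marks. If there are $i\ge1$ such children, they have $i!\le\Lambda^{i-1}$ orders. The numbers $i-1$ sum to less than $j$, so there are at most $\Lambda^j$ choices.

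   Different components form a noncrossing partition of the ordered marks. Indeed, of two disjoint connected subgraphs of $T$, one lies in a full descendant subtree that avoids the other, and such a subtree is an interval of $\prec$. A set of at most $2m$ points has at most $4^{2m}$ noncrossing partitions. Step 1 says which component belongs to which part. So there are at most $(4\Lambda)^{2m}=e^{o(k)}$ choices in all.

5. *The colors of the marks.* Their depths have at most $(\Lambda^2+1)^{2m}$ possibilities. Their blocks form a nondecreasing sequence, with at most $2^{2m+M}$ possibilities. Both counts are $e^{o(k)}$.

Each component now has a vertex of known color. Along an edge the depth changes by one, and the block changes only at the recorded crossing edges. So all colors are determined. Multiplying the counts and summing over $k_1$ proves the lemma. ∎

*Proof of Proposition 2 for $k>e^{\Lambda^{3/4}}$.* Let $(g_i)$ be an orthonormal basis of $\mathcal V$. Each $g_i$ is a function of $T$ supported on $\mathcal R$, so
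$$\langle g_i,\hat f_O\mathbf 1_{\mathcal R}\rangle=\langle g_i,f_O\rangle.$$
The distance from $\hat f_O\mathbf 1_{\mathcal R}$ to $\mathcal V$ is at most $\|E_O^{(m)}\mathbf 1_{\mathcal R}\|_2$. Bessel's inequality for the orthonormal family $(f_O)$, together with Lemmas 8 and 9, now gives
$$\sum_{k(O)=k}\mathsf E[\hat f_O^2;\mathcal R]\le\sum_i\sum_O\langle g_i,f_O\rangle^2+1\le\dim\mathcal V+1\le y^{-k}e^{o(k)}.\qquad∎$$
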